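\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\d{\partial}
\newcommand\R{\mathbf R}\newcommand\Z{\mathbf Z}\newcommand\N{\mathbf N}
\newcommand\TT{\mathbb T}\newcommand\bT{\mathbf T}\newcommand\bP{\mathbf P}
\newcommand\bD{\mathbf D}\newcommand\fA{\mathfrak A}
\newcommand\cA{\mathcal A}\newcommand\cB{\mathcal B}\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}\newcommand\cE{\mathcal E}\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}\newcommand\cH{\mathcal H}\newcommand\cI{\mathcal I}
\newcommand\cK{\mathcal K}\newcommand\cL{\mathcal L}\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}\newcommand\cQ{\mathcal Q}\newcommand\cR{\mathcal R}
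\newcommand\cT{\mathcal T}\newcommand\cU{\mathcal U}\newcommand\cZ{\mathcal Z}
\newcommand\uu{\underline u}\newcommand\uU{\underline U}
\newcommand\uO{\underline\Omega}\newcommand\uo{\underline\omega}
\newcommand\dx{\Delta x}\newcommand\dt{\Delta t}
\newcommand\ms{\mathsf s}\newcommand\md{\mathsf d}\newcommand\mb{\mathsf b}
\newcommand\me{\mathsf e}\newcommand\mv{\mathsf v}\newcommand\mm{\mathsf m}
\newcommand\step[1]{\medskip\noindent\emph{#1}}

\title[Periodic waves of fully discrete schemes]{Existence, stability and nonlinear validation of the Whitham equations for periodic waves of fully discrete schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study what becomes of diffusively stable periodic traveling waves of a parabolic system, with or without conservation laws, when both space and time are discretized. No continuous translation symmetry survives, and the profile equation has small divisors. We prove that on fine meshes the waves persist under a Diophantine condition on the pair formed by wavenumber and frequency, and that they define a smooth Whitham system for the scheme. Resonances have codimension two, so that for most time steps moving waves persist for all wavenumbers at once, without gaps. We then prove that the discrete waves are nonlinearly stable, uniformly in the mesh, and that their perturbations follow for all time a viscous version of the discrete Whitham system. Both results are obtained for general coupled map lattices, without monotonicity or variational structure.
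\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Near a stable periodic traveling wave, the dynamics of a dissipative system is expected to reduce to a slow modulation of the parameters of the wave, ruled by the averaged equations of Whitham \cite{W}. For parabolic partial differential equations this is now a theorem. We refer to \cite{Sch,DSSS,SSSU,dR} for systems without conservation laws and to Johnson, Noble, Rodrigues and Zumbrun \cite{JNRZ} for the general case, whose spectral part goes back to \cite{Se,NR}.

Kabil and Rodrigues \cite{KR} carried the spectral part over to lattices. They work with continuous time, nonzero speed and integer period. They leave open the nonlinear dynamics and the case of general periods, and they single out fully discrete schemes as the more useful and much harder setting. The present paper treats fully discrete schemes on the whole line, at the nonlinear level, including irrational periods and standing waves.

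Discretizing time changes the nature of the problem. As long as time is continuous and the wave moves, a phase shift is a time translation. The profile equation is then a differential equation with Fredholm linearization, and waves come in smooth families. When time is discrete, the profile equation is a pure difference equation on the circle and its linearization has small divisors. It is no longer clear that waves exist, or that there is a smooth dispersion relation with which to write a Whitham system.

We start from a family of waves of a semilinear parabolic system, of arbitrary amplitude, under the spectral assumptions of \cite{JNRZ}. The family is parametrized by the wavenumber $k$ and the means $M$ of the conserved components. For the explicit centered scheme on a fine mesh we prove the following.
\begin{enumerate}
\item The scheme has exact periodic traveling waves for all $M$ and all $k$ outside a set whose measure tends to zero with the mesh size. They are interpolated by a differentiable family, whose Whitham system converges to the continuous one.
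\item If the waves move, then for each $M$ and most time steps \emph{every} wavenumber persists, be it rational, Diophantine or Liouville. For a reaction-diffusion system the whole family thus survives, and not only a Cantor subfamily.
\item These waves are nonlinearly stable under localized perturbations and nonlocalized phase modulations, with heat-kernel decay rates and constants independent of the mesh. For any $\eta>0$, small perturbations converge uniformly, at rate $t^{-1/2+\eta}$, to the modulated wave predicted by the viscous Whitham system of the scheme.
\end{enumerate}
The precise statements are Theorems~\ref{t:main1} and~\ref{t:main2}. They are deduced from Theorems~\ref{t:KAM} and~\ref{t:stab}, which concern general coupled map lattices.

To our knowledge, earlier existence and stability results for traveling waves of dissipative fully discrete schemes deal with localized structures. These are fronts \cite{CMS,HV}, pulses \cite{SH} and shocks \cite{LY,Co}, and a Diophantine condition already appears in \cite{LY}. Resonances for periodic waves of multisymplectic schemes are exhibited in \cite{MMMQ}. On the side of small divisors, the closest works are those of Kozlov \cite{Ko} on linear quasi-periodic operators, of Moser \cite{Mo} on minimal foliations, and of de la Llave \cite{dlL} on equilibria of long-range lattice models. The last two rely on a variational structure.

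From these three works we borrow the idea of conjugating the linearized operator by its null vectors, so as to put it in divergence form. In our case the left null vectors are unknown, and we construct them along with the wave in a Newton scheme with approximate inverses, as in Zehnder \cite{Ze}. Diffusive stability then plays the role of ellipticity on the space-time lattice. The symbol degenerates at one point only, and this is why resonances have codimension two. Conservation laws are handled through potentials, the pseudo-phases of Whitham, which removes the Jordan block met in \cite{JNRZ,KR}. For stability, the change of space variable used in \cite{JNRZ} is not available. We push the divergence structure one order further instead, until the quasi-periodic terms are negligible in large time.

Section~\ref{s:av} presents the equations and the assumptions. Section~\ref{s:frame} reduces a coupled map lattice to an equation for phases and collects the linear tools. Section~\ref{s:CML} contains the general theorems, Section~\ref{s:scheme} their application to the scheme, and Section~\ref{s:end} some open questions.

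\medskip
\noindent\textbf{Notation.} We set $\TT=\R/\Z$, $\N=\{0,1,\dots\}$ and $\langle y\rangle=1+|y|$. The norm of $C^s(\TT)$ is $\|\cdot\|_s$, and $\int f$ is the mean of $f$ over $\TT$. Interpolation refers to $\|f\|_s\le C\|f\|_0^{1-s/s'}\|f\|_{s'}^{s/s'}$. Points of $\Z^2$ are written $x=(j,n)$, with $n$ the time, and $V_x=V_j^n$. Shifts are $(\bT^yV)_x=V_{x+y}$, the unit shifts being $\bT_1,\bT_2$. We set $\nabla_i=I-\bT_i^{-1}$ and $\nabla=(\nabla_1,\nabla_2)$. Expressions such as $\nabla B\nabla^2$ stand for sums $\sum\nabla_iB_{ii'i''}\nabla_{i'}\nabla_{i''}$.

\section{Averaged equations}\label{s:av}

\subsection{Continuous case}

We consider, for $u=(r,w)\in\R^{d_1}\times\R^{d_2}$,
\begin{equation}\label{pde}
\d_tu+\d_xf(u)=\bD\,\d_x^2u+g(u),\qquad f=(f_r,f_w),\quad g=(0,g_w),
\end{equation}
where $f,g$ are smooth and $\bD=\mathrm{diag}(\bD_r,\bD_w)$ is diagonal and positive. Reaction-diffusion systems have $d_1=0$ and viscous conservation laws have $d_2=0$.

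Let $\cK=[k_-,k_+]\times\cK'\subset(0,\infty)\times\R^{d_1}$ be a compact box. We make three assumptions, for all $K=(k,M)$ in a neighborhood of $\cK$.
\begin{itemize}
\item[(A)] System \eqref{pde} has solutions $u_0^K(kx+\omega_0(K)t)$. The profile $u_0^K=(r_0^K,w_0^K)$ is one-periodic and nonconstant, $\int r_0^K=M$, and $u_0^K$, $\omega_0$ depend smoothly on $K$.
\end{itemize}
With $\Omega_0(K)=\big(\omega_0(K),-\int f_r(u_0^K)\big)$, the Whitham system reads $\d_tK=\d_x\Omega_0(K)$.
\begin{itemize}
\item[(H)] The matrix $\Omega_0'(K)$ has distinct real eigenvalues.
\end{itemize}
A function $e^{i\xi x}v(kx+\omega_0t,t)$, with $v$ one-periodic in its first variable $\theta$, solves the linearized equation when $\d_tv=\cL_\xi v$, where
$$
\cL_\xi=\bD(k\d_\theta+i\xi)^2-\omega_0\d_\theta-(k\d_\theta+i\xi)\,df(u_0^K)+dg(u_0^K).
$$
\begin{itemize}
\item[(S)] For some $c>0$ and all $|\xi|\le\pi k$, the spectrum of $\cL_\xi$ on $L^2(\TT)$ lies in $\{\mathrm{Re}\,\lambda\le-c\xi^2\}$. The only imaginary eigenvalue of $\cL_0$ is $0$, with algebraic multiplicity $1+d_1$.
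\end{itemize}
These are the usual diffusive stability assumptions, as in \cite{JNRZ}. They hold for instance for small Turing patterns of the Brusselator inside the Eckhaus band \cite{SZJV}.

\subsection{Fully discrete case}

On the grid $x_i=i\dx$, $t_m=m\dt$ we use the scheme
\begin{equation}\label{scheme}
\frac{u_i^{m+1}-u_i^m}{\dt}+\frac{f(u_{i+1}^m)-f(u_{i-1}^m)}{2\dx}
=\bD\,\frac{u_{i+1}^m-2u_i^m+u_{i-1}^m}{\dx^2}+g(u_i^m).
\end{equation}
A \emph{mesh} is a pair $\Delta=(\dx,\dt)$ with $1/\dx\in\N$ and $0<\dt\le\dt_{\max}:=\dx^2/(8\max\bD)$.

Suppose that \eqref{scheme} has a smooth family of solutions $u_\Delta^K(\theta+kx_i+\omega_\Delta(K)t_m)$ with $\int r_\Delta^K=M$. Formal averaging, as in \cite[Section~2]{KR}, then gives
\begin{equation}\label{whitham}
\d_tK=\d_x\Omega_\Delta(K),\qquad
\Omega_\Delta(K)=\Big(\omega_\Delta(K),-\int f_r(u_\Delta^K)\Big).
\end{equation}
With $K=\d_x\Phi$ this is $\d_t\Phi=\Omega_\Delta(\d_x\Phi)$. The first component of $\Phi$ is the phase, and the others are potentials for the conserved quantities.

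The obstruction to such a family can be seen heuristically. On the grid, the perturbation $e^{2\pi il\theta}\d_\theta u_\Delta^K$ of the profile is a phase modulation. It is slow, hence almost neutral, whenever $l\,(k\dx,\omega_\Delta\dt)$ is close to $\Z^2$. If only one of the two coordinates is close to an integer, diffusion or oscillation in time prevents the resonance. Resonances are therefore points of the $(k,\omega)$ plane, and a dispersion curve can avoid all of them.

\section{Analytic framework}\label{s:frame}

\subsection{Local maps}\label{s:local}

For a sequence $V$ on $\Z$ or $\Z^2$ with values in a Banach space, set $|V|_a=\sup_y\langle y\rangle^{-a}|V_y|$. Our maps are defined on convex shift-invariant sets of sequences with bounded increments, open for the $\ell^\infty$ distance. Such a map $\cF$ is \emph{local} if it commutes with shifts, if its components are smooth along finite-dimensional convex subsets, and if
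\begin{equation}\label{local}
|D^m\cF(U)(V_1,\dots,V_m)_0|\le C_{m,a}\,|V_1|_a\cdots|V_m|_a\qquad(m\ge1,\ a\ge0).
\end{equation}
A real parameter is treated as an additional constant sequence. In particular $D\cF(U)$ is a matrix with rapid off-diagonal decay. By the chain rule, compositions of local maps are local.

Suppose that two local maps with given constants differ by at most $\delta$ in $\ell^\infty$. Then, at a fixed distance from the boundary of the domain, their difference satisfies \eqref{local} with constants that tend to $0$ with $\delta$. Indeed each partial derivative is small by interpolation, and the tails are uniformly small.

\begin{lemma}\label{l:ift}
Let $\cB(Z,v)$ be local for $\|v\|_{\ell^\infty}<2\rho$, with $\|\cB(Z,0)\|_{\ell^\infty}\le\rho/2$ and $\|\d_v\cB\|_{\ell^\infty\to\ell^\infty}\le1/2$. Then the unique solution $v[Z]$ of $v=\cB(Z,v)$ is a local function of $Z$.
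\end{lemma}

\begin{proof}
Let $A$ be $\d_v\cB$ or an average of such operators, and let $\varpi_y=(1+\epsilon|y|)^a$. Since $|\varpi_y/\varpi_x-1|\le C_a\epsilon\langle x-y\rangle^{a+1}$, the norm of $A$ for $\sup_y|V_y|/\varpi_y$ is at most $3/4$ when $\epsilon$ is small. Hence $(I-A)^{-1}$ is bounded for every $|\cdot|_a$. Subtracting two equations gives $|v[Z']-v[Z]|_a\le C_a|Z'-Z|_a$. By Taylor's formula, with remainder measured in $|\cdot|_{2a}$, we get $Dv=(I-\d_v\cB)^{-1}\d_Z\cB$. Differentiating this identity repeatedly gives \eqref{local}.
\end{proof}

\subsection{Diffusive families of waves}

Let $X=\R^{d_1}\times X'$ with $X'$ a real Banach space. Let $\bP=\R\times\R^{d_1}$ be the space of phases, and $e_0=(1,0)\in\bP$. A function $u:\TT\to X$ is extended to $\bP$ by $u(\theta,Y)=u(\theta)+(Y,0)$.

A \emph{coupled map lattice} is a local map $\cF$ from $\{U=(Y,W)\in X^\Z:\|\nabla_1Y\|_{\ell^\infty}+\|W\|_{\ell^\infty}<R_0\}$ to $X^\Z$ that commutes with the addition of constants to $Y$. It depends on a parameter $T\in[T_0,2T_0]$, which we mostly omit. We call $u$ a \emph{wave with parameters} $K=(k,M)\in\bP$ and $\Omega=(\omega,\cdot)\in\bP$ if
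$$
U(\Theta):=(u(\Theta+jK))_{j\in\Z}\quad\text{satisfies}\quad\cF(U(\Theta))=U(\Theta+\Omega)\quad\text{for all }\Theta\in\bP.
$$

Let $\cF_0$ be a coupled map lattice with waves $\uu^K$ of parameters $(K,\uO(K))$, smooth in $(\theta,K,T)$ for $K$ near $\cK$. We assume that the configurations $\uU(\Theta,K)$ stay away from the boundary of the domain, and we set $S(\theta)=D\cF_0(\uU(\theta e_0,K))$. In the next definition operators are real and of the form $(A(\theta)V)_j=\sum_lA_l^K(\theta+kj)V_{j-l}$. Their coefficients are smooth in $(\theta,K,T)$ and rapidly decaying in $l$, with all derivatives.

\begin{definition}\label{d:D}
The family is \emph{diffusive} if there are such operators $Q$ from $\bP^\Z$ to $X^\Z$, $R$ from $X^\Z$ to $\bP^\Z$, and $\Lambda$ on $\bP^\Z$, the last one independent of $\theta$, with the following properties.
\begin{itemize}
\item[(D1)] $S(\theta)Q(\theta)=Q(\theta+\uo)\Lambda$. If $\psi_j=a+jb$, then $Q(\theta)\psi=D\uU(\theta e_0,K)(a,b)$ and $\Lambda\psi=\psi+\uO'(K)b$.
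\item[(D2)] $S(\theta)-Q(\theta+\uo)R(\theta)$ and $\Lambda-R(\theta)Q(\theta)$ have norm at most $1/4$ on $\ell^\infty$.
\item[(D3)] $\uO'(K)$ has distinct real eigenvalues. The symbol $\Lambda(\xi)=\sum_l\Lambda_le^{-il\xi}$ has spectral radius at most $1-c\xi^2$ for $|\xi|\le\pi$, with $c>0$.
\end{itemize}
\end{definition}

Thus $Q$ turns a phase into a modulated wave, $\Lambda$ propagates phases, and everything else is damped. Lemma~\ref{l:D} derives this structure from (A), (H) and (S).

Until the end of Section~\ref{s:CML} we fix $\cF_0$ and a diffusive family. We let $\cF$ be another coupled map lattice on the same domain, with prescribed constants in \eqref{local}, and we set
$$
\delta=\sup_{U,T}\|\cF(U)-\cF_0(U)\|_{\ell^\infty}.
$$
The symbol $o(1)$ denotes quantities that tend to $0$ with $\delta$, uniformly in $\cF$ and in the parameters, when the Diophantine constant $\gamma$ introduced below is fixed.

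\subsection{Reduction to phases}

For $\Psi\in\bP^\Z$ with first component $\phi$, put $K_j=\nabla_1\Psi_j$ and $\hat\Psi_{j,l}=\Psi_{j-l}-\Psi_j+lK_j$. Define
\begin{align*}
\cU(\Psi)_j&=\uu^{K_j}(\Psi_j)+\sum_lQ_l^{K_j}(\phi_j)\hat\Psi_{j,l},\\
\cA(\Psi,v)_j&=\Psi_j+\uO(K_j)+\sum_l\Lambda_l^{K_j}\hat\Psi_{j,l}+\sum_lR_l^{K_j}(\phi_j)v_{j-l},\\
\cB(\Psi,v)&=\cF(\cU(\Psi)+v)-\cU(\cA(\Psi,v)).
\end{align*}
If $\Psi^n=\cA(\Psi^{n-1},v^{n-1})$ and $v^n=\cB(\Psi^{n-1},v^{n-1})$, then $U^n=\cU(\Psi^n)+v^n$ satisfies $U^n=\cF(U^{n-1})$. We work where $\|v\|_{\ell^\infty}<2\rho$ and $\|\nabla_1\Psi-K\|_{\ell^\infty}<\rho$ for some $K$ in a fixed box slightly larger than $\cK$. There the three maps are local.

At an affine $\Psi$ and $v=0$, property (D1) gives $D\cU=Q$ and $D\cA=(\Lambda,R)$. When $\cF=\cF_0$ it follows that at such a point
$$
\cB=0,\qquad\d_\Psi\cB=0,\qquad\d_v\cB=S(\theta)-Q(\theta+\uo)R(\theta).
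$$
In general we compare $\Psi$, at each site, with the affine sequence of slope $K$ through that site. This yields $\|\cB(\Psi,0)\|_{\ell^\infty}\le C\rho^2+\delta$ and $\|\d_v\cB\|\le1/4+C\rho+o(1)$.

We fix $\rho$ small and apply Lemma~\ref{l:ift} on $\Z^2$. For $\Psi:\Z^2\to\bP$ as above and a source $\|\ms\|_{\ell^\infty}<\rho/4$, the equation $v^n=\cB(\Psi^{n-1},v^{n-1})+\ms^n$ has a unique solution $v[\Psi,\ms]$. What remains to be solved is $\cG=0$, where
$$
\cG(\Psi,\ms)^n=\Psi^n-\cA(\Psi^{n-1},v[\Psi,\ms]^{n-1}).
$$
We drop $\ms$ when it vanishes. The maps $v$ and $\cG$ are local, and invariant under the addition to $\Psi$ of constants in $\Z\times\R^{d_1}$. They are also \emph{causal}: their value at time $n$ depends only on times $\le n$.

The map $\cG$ is within $C\delta$ of the map $\cG_0$ associated with $\cF_0$. For \emph{any} $\Omega\in\bP$, the affine sequence $\Psi=\Theta+jK+n\Omega$ gives $v=0$ and $\d_\Psi v=0$ when $\cF=\cF_0$. Hence
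\begin{equation}\label{G0}
\cG_0(\Psi)=\Omega-\uO(K),\qquad D\cG_0(\Psi)=H_0:=I-\Lambda\bT_2^{-1}.
\end{equation}

\subsection{Quasi-periodic operators}

Given $\alpha\in\R^2$, let $\fA$ be the algebra of operators $A=\sum_{y\in\Z\times\N}A_y\bT^{-y}$ whose coefficients are real matrix functions on $\TT$ with
$$
|A|_{s,a}:=\sum_y\langle y\rangle^a\|A_y\|_s<\infty\quad\text{for all }s,a.
$$
They act on sequences by $(A\psi)_x=\sum_yA_y(\theta+\alpha\cdot x)\psi_{x-y}$. They also act on vector or matrix functions on $\TT$, and this action and its $L^2$ adjoint are
$$
A[f]=\sum_yA_y\,f(\cdot-\alpha\cdot y),\qquad A^*[f]=\sum_y(A_y^\top f)(\cdot+\alpha\cdot y).
$$

We say that $A$ has \emph{order} $b$ if, for every $\theta$, it annihilates polynomial sequences of degree less than $b$. Expanding $\bT^{-y}$ by the discrete Taylor formula then gives $A=B\nabla^b$ with $B\in\fA$ and $|B|_{s,a}\le C|A|_{s,a+b}$. Similarly, if $A^*[I]=0$, writing $A=\sum_y(\bT^{-y}-I)A_y(\cdot+\alpha\cdot y)$ gives $A=\nabla B$.

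We first deal with constant coefficients. The symbol of such an operator is $H(\xi)=\sum_yH_ye^{-i\xi\cdot y}$.

\begin{lemma}\label{l:const}
Let $H\in\fA$ have constant coefficients and order $1$, with $\epsilon=|H-H_0|_{0,3}$ small. There are real matrices $c_0=I+O(\epsilon)$ and $c_1,\dots,c_4=O(\epsilon)$ such that
$$
\cC=c_0+c_1\nabla_1+c_2\nabla_2,\qquad\Lambda_*=\Lambda+c_3\nabla_1+c_4\nabla_1^2,\qquad H_*=I-\Lambda_*\bT_2^{-1}
$$
satisfy $\cC H=H_*+B\nabla^3$, where $B$ has constant coefficients and $|B|_{0,a}\le C_a|H-H_0|_{0,a+3}$. For $\xi_1$ near $0$,
\begin{equation}\label{branches}
\Lambda_*(\xi_1)=\sum_le^{ia_l\xi_1-b_l\xi_1^2+O(\xi_1^3)}\,\Pi_l(\xi_1),\qquad a_l\in\R,\quad b_l\ge c>0,
\end{equation}
with smooth spectral projectors $\Pi_l$. Elsewhere on $[-\pi,\pi]$ the spectral radius of $\Lambda_*$ is at most $1-c$. Finally $|H(\xi)^{-1}|\le C|\xi|^{-2}$ on $[-\pi,\pi]^2\setminus\{0\}$.
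\end{lemma}

\begin{proof}
We need $(\cC-I)H+(c_3\nabla_1+c_4\nabla_1^2)\bT_2^{-1}=H_0-H$ modulo operators of order $3$. This is a square linear system for five matrices. When $H=H_0$, the coefficients of $\nabla_2,\nabla_1,\nabla_2^2,\nabla_1\nabla_2,\nabla_1^2$ show in turn that $c_0-I,c_3,c_2,c_1,c_4$ vanish. So the system is invertible for $H$ near $H_0$, which proves the first claim.

The matrix $(\Lambda_*(\xi_1)-I)/(i\xi_1)$ is smooth. Its value at $0$ is real and close to $\uO'(K)$, so it has distinct real eigenvalues. Hence $\Lambda_*$ has eigenvalues $\lambda_l$ and projectors that are smooth in $(\xi_1,c_3,c_4)$, and $\lambda_l(-\xi_1)=\overline{\lambda_l(\xi_1)}$. This gives \eqref{branches} with real $a_l,b_l$. The bounds on $b_l$ and on the spectral radius follow from (D3) by continuity.

Near $\xi=0$ we have $|1-e^{-i\xi_2}\lambda_l(\xi_1)|\ge c(\xi_1^2+|\xi_2-a_l\xi_1|)\ge c'|\xi|^2$, and elsewhere $H_*(\xi)$ is uniformly invertible. Thus $|H_*(\xi)^{-1}|\le C|\xi|^{-2}$. The remainder is $O(\epsilon|\xi|^3)$ and does not affect this bound.
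\end{proof}

For $\gamma\in(0,1)$ let
$$
\cD_\gamma=\{\alpha\in\R^2:\ \mathrm{dist}(m\alpha,\Z^2)\ge\gamma m^{-3}\ \text{for all }m\ge1\}.
$$
From now on $\alpha\in\cD_\gamma$, and until the end of Section~\ref{s:KAM} constants may depend on $\gamma$. On the $m$th Fourier mode, $\nabla_l$ acts as $d_l(m)=1-e^{-2\pi im\alpha_l}$. Let $\mm_l$ be the Fourier multiplier $\overline{d_l}/(|d_1|^2+|d_2|^2)$, set to $0$ at $m=0$. It is real, it maps $C^{s+4}$ to $C^s$, and
\begin{equation}\label{cohom}
\sum_i\nabla_i[\mm_if]=\sum_i\nabla_i^*[\mm_i^*f]=f-\int f.
\end{equation}

\begin{lemma}\label{l:fact}
Let $A\in\fA$ have order $b\in\{1,2\}$ and mean-free coefficients, and let $A^*[I]=0$. Then $A=\nabla B\nabla^b$ with $|B|_{s,a}\le C_{s,a}|A|_{s+8,a+2}$.
\end{lemma}

\begin{proof}
Let $A^{(i)}$ have coefficients $\mm_iA_y$, and let $\tilde A^{(i)}$ have coefficients $(\mm_iA_y)(\cdot-\alpha_i)$. Both satisfy the hypotheses, which are linear and invariant under translations in $\theta$. Since $\bT_i^{-1}A^{(i)}=\tilde A^{(i)}\bT_i^{-1}$, identity \eqref{cohom} gives
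$$
A=\sum_i\big(A^{(i)}-\tilde A^{(i)}\big)=\sum_i\big(\nabla_iA^{(i)}-\tilde A^{(i)}\nabla_i\big).
$$
In the first term we write $A^{(i)}=B\nabla^b$. In the second we write $\tilde A^{(i)}=\nabla B\nabla^{b-1}$. This was observed above when $b=1$, and follows from the case $b=1$ when $b=2$.
\end{proof}

\begin{lemma}\label{l:inv}
Let $\cM\in\fA$ satisfy $\cM[I]=\cM^*[I]=0$, with $|\cM-H_0|_{8,3}$ small. Then $\cM$ and $\cM^*$ are bijective on smooth mean-free functions. For a fixed $\sigma_1$ and all $s$, their inverses send $f$ to functions of $C^s$ norm at most $C_s(\|f\|_{s+\sigma_1}+|\cM|_{s+\sigma_1,3}\|f\|_{\sigma_1})$.
\end{lemma}

\begin{proof}
Let $H$ be obtained by averaging the coefficients of $\cM$. By Lemma~\ref{l:fact}, $\cM=H+\nabla B\nabla$ with $|B|_{0,0}$ small. On the $m$th mode $H$ acts as $H(2\pi m\alpha)$. By Lemma~\ref{l:const}, $H^{-1}$ loses at most six Sobolev derivatives on mean-free functions, whereas $\Gamma=\nabla H^{-1}\nabla$ is a \emph{bounded} multiplier. The equation $\cM[\psi]=f$ is equivalent to
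$$
g+\Gamma B[g]=\nabla H^{-1}[f],\qquad\psi=H^{-1}\big[f-\nabla B[g]\big].
$$
The first equation is uniquely solvable in $L^2$ by a Neumann series. Differentiating it gives
$$
\|\d^sg\|_{L^2}\le2\|\d^s\nabla H^{-1}[f]\|_{L^2}+C_s\sum_{1\le i\le s}|B|_{i,0}\|\d^{s-i}g\|_{L^2},
$$
and the estimate follows by induction and interpolation. The same argument applies to $\cM^*=H^*+\nabla^*B^*\nabla^*$.
\end{proof}

\section{Nonlinear validation for coupled map lattices}\label{s:CML}

\subsection{Persistence of waves}\label{s:KAM}

We first construct the waves of $\cF$ and their averaged flux.

\begin{theorem}\label{t:KAM}
Let $p\ge3$ and $\gamma\in(0,1)$. If $\delta$ is small, there are maps $(\theta,K,T)\mapsto u^K(\theta)$ and $(K,T)\mapsto\Omega(K)$, defined for $K$ in a fixed neighborhood of $\cK$ and $o(1)$-close in $C^p$ to $\uu$ and $\uO$, such that the following holds whenever $(k,\omega(K))\in\cD_\gamma$.
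\begin{enumerate}
\item[(i)] $u^K$ is a wave of $\cF$ with parameters $(K,\Omega(K))$, and $\|u^K-\uu^K\|_s=o(1)$ for every $s$.
\item[(ii)] There are $s_0$ and $\epsilon_\gamma>0$ such that any smooth wave $\tilde u$ with the same parameters and $\|\tilde u-u^K\|_{s_0}\le\epsilon_\gamma$ equals $u^K(\cdot+\Theta)$, with $|\Theta|\le C\|\tilde u-u^K\|_{s_0}$.
\end{enumerate}
\end{theorem}

The arithmetic condition bears on the pair $(k,\omega)$ only. Either entry may be rational, and $\omega$ may vanish.

\begin{proof}
\emph{Step 1: the equations.} Enlarge $\cK$ slightly and let $\lambda=(K,T,\nu)$ range in the box $\cK\times[T_0,2T_0]\times[-1,1]^{1+d_1}$. Set $P=(K,\uO(K)+\nu)\in\bP^2$, and let $\alpha\in\R^2$ consist of the first components of these two vectors. For a small $h:\TT\to\bP$ define
$$
\Psi_h(\theta)_x=\theta e_0+P\cdot x+h(\theta+\alpha\cdot x),\qquad\cE(h,\lambda)(\theta)=\cG(\Psi_h(\theta))_0-\nu.
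$$
The derivative $\d_h\cE$ is the action of some $\cH=\cH(h)\in\fA$. By \eqref{G0} and Section~\ref{s:local}, $\cE(0,\cdot)$ and $\cH(0)-H_0$ are $o(1)$ with all their derivatives. By \eqref{local}, the chain rule and interpolation,
\begin{equation}\label{tame}
\|\cE(h,\lambda)\|_s+|\cH(h)|_{s,a}\le C_{s,a}(1+\|h\|_s).
\end{equation}
Differentiating in $\theta$ and using the invariance under $\{0\}\times\R^{d_1}$, we obtain
\begin{equation}\label{ward}
\cH[J]=\cE(h,\lambda)'\,e_0^\top,\qquad J:=I+h'e_0^\top.
\end{equation}

Call $\lambda$ \emph{good} if $\alpha\in\cD_\gamma$. For good $\lambda$ we look for $h$, a constant $\mu\in\bP$ and a matrix function $L$ such that $z=(h,\mu,L-I)$ is a zero of
$$
\cZ(z)=(e,\tilde e):=\big(\cE(h,\lambda)+\mu,\ \cH^*[L]\big).
$$
Note that $\cZ(0)=o(1)$, and that $\cZ$ has bounded first and second derivatives on a small ball of $C^0$.

\step{Step 2: an approximate inverse.} Assume that $\delta$ and $\|z\|_\sigma$ are small, with $\sigma$ large and fixed. Put $\cM=L^\top\cH J$. Then
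$$
a:=\cM[I]=L^\top e'e_0^\top,\qquad b:=\cM^*[I]=J^\top\tilde e,\qquad\int b=\int a^\top.
$$
By \eqref{cohom}, the operator
$$
\cM_0=\cM-a-\sum_i\big(\mm_i^*(b-a^\top)\big)^\top\nabla_i
$$
satisfies the hypotheses of Lemma~\ref{l:inv}. Moreover $|\cM-\cM_0|_{1,0}\le C\|\cZ(z)\|_\sigma$.

Choose $\dot\mu$ so that $\int L^\top(e+\dot\mu)=0$, and set
\begin{gather*}
\dot h=-J\cM_0^{-1}[L^\top(e+\dot\mu)],\qquad\dot\cH=D\cH(h)\dot h,\\
f=J^\top(\tilde e+\dot\cH^*[L]),\qquad\dot L=-L(\cM_0^*)^{-1}\Big[f-\int f\Big].
\end{gather*}
With $\dot z=(\dot h,\dot\mu,\dot L)$, the two components of $\cZ(z)+D\cZ(z)\dot z$ are
$$
e_1=L^{-\top}(\cM-\cM_0)[J^{-1}\dot h],\qquad
\tilde e_1=J^{-\top}\Big(\int f+(\cM-\cM_0)^*[L^{-1}\dot L]\Big).
$$
Every term is quadratic in $\cZ(z)$, except possibly $\int f$. Differentiating \eqref{ward} in the direction $\dot h$ and adding the result to \eqref{ward} gives $\cH[J]+\dot\cH[J]=(e_1'-\cH[\dot h'])e_0^\top$. Therefore
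$$
\int f^\top=\int L^\top\big(\cH[J]+\dot\cH[J]\big)=\Big(\int L^\top e_1'-\int\tilde e^\top\dot h'\Big)e_0^\top,
$$
which is quadratic too. By \eqref{tame}, Lemma~\ref{l:inv} and the tame product estimate, we conclude that for $\sigma$ large enough and all $s$,
\begin{equation}\label{approx}
\begin{gathered}
\|\cZ(z)\|_s+\|\dot z\|_s\le C_s(1+\|z\|_{s+\sigma}),\\
\|\dot z\|_0\le C\|\cZ(z)\|_\sigma,\qquad\|\cZ(z)+D\cZ(z)\dot z\|_0\le C\|\cZ(z)\|_\sigma^2.
\end{gathered}
\end{equation}

\step{Step 3: iteration.} Let $N_0$ be large, with $\|\cZ(0)\|_0\le N_0^{-1}=o(1)$, and let $N_{n+1}=N_n^{3/2}$. Let $\mathsf M_n$ be a mollifier at scale $1/N_n$. Put $z_0=0$ and $z_{n+1}=z_n+\mathsf M_n\dot z_n$. We show by induction that $\|z_n\|_\sigma$ stays small and that $\|\cZ(z_n)\|_0\le N_n^{-1}$.

Assume this up to rank $n$. By \eqref{approx}, $1+\|z_{i+1}\|_{s+\sigma}\le C_sN_i^\sigma(1+\|z_i\|_{s+\sigma})$ for $i\le n$. Since $N_0\cdots N_{n-1}\le N_n^2$, we get for every $s$
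$$
\|\cZ(z_n)\|_s+\|\dot z_n\|_s\le C_s^{n+1}N_n^{2\sigma}\le C_s'N_n^{3\sigma},
$$
with $C_s'$ independent of $n$ and $N_0$. The exponent does not depend on $s$. Interpolation with a very high norm thus gives $\|\cZ(z_n)\|_\sigma\le CN_n^{-7/8}$, whence $\|\dot z_n\|_0\le CN_n^{-7/8}$. A second interpolation gives $\|\dot z_n\|_s\le C_sN_n^{-3/4}$ for all $s$. Consequently
$$
\|\cZ(z_{n+1})\|_0\le C\big(\|\cZ(z_n)\|_\sigma^2+\|\dot z_n\|_0^2+N_n^{-1}\|\dot z_n\|_1\big)\le CN_n^{-7/4}\le N_{n+1}^{-1},
$$
and $\|z_{n+1}\|_s\le C_sN_0^{-3/4}$. This closes the induction.

The limit is a zero of $\cZ$, of size $o(1)$ in every $C^s$. Replacing $h$ by $h(\cdot+\theta_0)+(\theta_0,Y_0)$ and translating $L$ accordingly, we normalize it by $\int h=0$. We write $\zeta_\lambda=(h,\mu)$.

\step{Step 4: dependence on parameters.} Set $E(\zeta,\lambda)=\cE(h,\lambda)+\mu$ for normalized $\zeta=(h,\mu)$. Fix a good $\lambda_*$ and put $\zeta_*=\zeta_{\lambda_*}$. There $\cM=\cM_0$ and $\int J=I$. By Lemma~\ref{l:inv}, the equation $\cH[\dot h]+\dot\mu=f$ has a unique normalized solution for every smooth $f$, with a fixed loss of derivatives. Enlarging $\sigma$, we deduce that for $\zeta_1,\zeta_2$ bounded in $C^{s+\sigma}$ and any $\lambda$,
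\begin{equation}\label{compare}
\|\zeta_1-\zeta_2\|_s\le C_s\|E(\zeta_1,\lambda)-E(\zeta_2,\lambda)\|_{s+\sigma}+C_s\vartheta\,\|\zeta_1-\zeta_2\|_{s+\sigma},
\end{equation}
where $\vartheta=|\lambda-\lambda_*|+\sum_i\|\zeta_i-\zeta_*\|_{s+\sigma}$. Since $\|\cdot\|_\sigma^2\le C\|\cdot\|_0\|\cdot\|_{2\sigma}$, this implies
\begin{equation}\label{uniq}
\|\zeta-\zeta_*\|_0\le C\|E(\zeta,\lambda_*)\|_\sigma\qquad\text{when $\|\zeta-\zeta_*\|_{2\sigma}$ is small.}
\end{equation}

Solving order by order, we also find a normalized polynomial $\mathsf P_{\lambda_*}$ of degree $p$ with $\mathsf P_{\lambda_*}(\lambda_*)=\zeta_*$ and $E(\mathsf P_{\lambda_*}(\lambda),\lambda)=O(|\lambda-\lambda_*|^{p+1})$ in every $C^s$. By induction its coefficients are $o(1)$ in every $C^s$, because $\zeta_*$ and all derivatives of $\cE(0,\cdot)$ are.

Let $\lambda_1$ be another good parameter and $d=|\lambda_1-\lambda_*|$. By \eqref{uniq} and interpolation, $\|\zeta_{\lambda_1}-\zeta_*\|_s\le C_sd^{1/2}$. For $|\lambda-\lambda_*|\le d$ we apply \eqref{compare} to $\mathsf P_{\lambda_1}(\lambda)$ and $\mathsf P_{\lambda_*}(\lambda)$, with $\vartheta=O(d^{1/2})$, and iterate it $2p+2$ times. The difference of the two polynomials is then $O(d^{p+1})$ in every $C^s$. It is also $o(1)$, hence it is $o(1)d^{p+1/2}$. Its derivatives of order $i\le p$ at $\lambda_*$ are therefore $o(1)d^{p+1/2-i}$.

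Whitney's theorem \cite[Chapter~VI, Theorem~4]{St} states that jets on a closed set that satisfy these compatibility bounds are the jets of a $C^{p,1/2}$ function. The norm of this function is controlled by the bounds, independently of the set, and the proof applies to Banach-valued jets. We obtain a map $\lambda\mapsto(h,\mu)(\lambda)\in C^p(\TT)\times\bP$, of size $o(1)$ in $C^p$, whose Taylor polynomial at each good $\lambda$ is $\mathsf P_\lambda$.

\step{Step 5: conclusion.} Solve $\nu=\mu(K,T,\nu)$ by contraction. Let $\Omega(K)=\uO(K)+\nu$, let $h^K$ be the corresponding $h$, and set
$$
u^K(\theta)=\big(\cU(\Psi^0)+v[\Psi]^0\big)_0,\qquad\Psi=\Psi_{h^K}(\theta).
$$
These maps are $o(1)$-close to $\uO$ and $\uu$ in $C^p$. If $(k,\omega(K))\in\cD_\gamma$, then $\cG(\Psi)=\nu-\mu=0$, and (i) follows.

For (ii), let $\tilde U_x=\tilde u(\theta e_0+P\cdot x)$ and consider the equation
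$$
\Psi^n=\cA\big(\Psi^{n-1},\tilde U^{n-1}-\cU(\Psi^{n-1})\big),\qquad\Psi\in\Psi_{h^K}(\theta)+\ell^\infty(\Z^2).
$$
When $\tilde u=u^K$ it is solved by $\Psi_{h^K}(\theta)$. The derivative of its right-hand side is close to $\Lambda-RQ$, so by (D2) it has a unique nearby solution. By uniqueness and the implicit function theorem, this solution is $\Psi_{\tilde h}(\theta)$, with $\tilde h$ smooth and $\|\tilde h-h^K\|_{s_0}\le C\|\tilde u-u^K\|_{s_0}$. Then $\tilde U-\cU(\Psi)$ is small and solves the equation that defines $v[\Psi]$, so $\cG(\Psi_{\tilde h})=0$. With $s_0=2\sigma$, estimate \eqref{uniq} shows that the normalized translate of $\tilde h$ is $h^K$.
\end{proof}

\subsection{Stability and modulation}

We now turn to the dynamics near these waves. We write $\varrho_q(t)=(1+t)^{-\frac12(1-\frac1q)}$.

\begin{theorem}\label{t:stab}
Let $\eta\in(0,1/2)$. There are $\epsilon_0$ and $C$, independent of $\gamma$, such that the following holds when $\delta$ is small, depending on $\gamma$. Let $K_*\in\cK$ and $\Omega_*=\Omega(K_*)$ satisfy $(k_*,\omega_*)\in\cD_\gamma$. Let $U^0\in X^\Z$ and $\Phi^0\in\bP^\Z$ satisfy
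$$
E_0:=\|\nabla_1\Phi^0-K_*\|_{\ell^1}+\|U^0-u^{K_*}(\Phi^0)\|_{\ell^1}\le\epsilon_0.
$$
Then $U^n=\cF^n(U^0)$ is defined for all $n\ge0$, and there are phases $\Phi^n$ such that, for $1\le q\le\infty$,
\begin{align}
\|U^n-u^{K_*}(\Phi^n)\|_{\ell^q}+\|\nabla_1\Phi^n-K_*\|_{\ell^q}&\le CE_0\,\varrho_q(n),\label{st1}\\
\|\Phi^n-\Phi^0-n\Omega_*\|_{\ell^\infty}&\le CE_0,\label{st2}\\
\|U^n-u^{\nabla_1\Phi^n}(\Phi^n)\|_{\ell^q}&\le CE_0\,\varrho_q(n)(1+n)^{\eta-\frac12}.\label{st3}
\end{align}
For $n\le t<n+1$, let $\Phi(\cdot,t)$ be the piecewise affine interpolant of $\Phi^n+(t-n)\Omega_*$. There is a matrix $D_*$, independent of the data, commuting with $\Omega'(K_*)$ and with positive eigenvalues, such that the solution of
\begin{equation}\label{visc}
\d_t\Phi_W=\Omega(\d_x\Phi_W)+D_*\d_x^2\Phi_W,\qquad\Phi_W(\cdot,0)=\Phi(\cdot,0),
\end{equation}
is global and satisfies
\begin{equation}\label{st4}
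\|(\Phi-\Phi_W)(t)\|_{L^\infty}+\varrho_q(t)^{-1}\|\d_x(\Phi-\Phi_W)(t)\|_{L^q}\le CE_0(1+t)^{\eta-\frac12}.
\end{equation}
\end{theorem}

The local parameters $\nabla_1\Phi^n$ may visit resonant values, where no wave is known to exist. This is harmless because the interpolating family solves the profile equation to high order at $K_*$.

\begin{proof}
Below, $\gamma$ enters only through $o(1)$ terms, and all other constants are independent of it. Put $P_*=(K_*,\Omega_*)$ and $A=\Omega'(K_*)$. For $P=(P_1,P_2)\in\bP^2$ let $\md(P)=P_2-\Omega(P_1)$. We use the objects $\cH,J,L,\cM$ of the previous proof, taken at the exact wave.

\step{Step 1: normal form.} The function $\d_\nu\cE$ is $o(1)$ in every $C^s$. Multiplying $L$ on the right by a constant matrix $I+o(1)$, we arrange that $\int L^\top(I+\d_\nu\cE)=I$. Set
$$
h_1=J\cM^{-1}[I-L^\top(I+\d_\nu\cE)]=o(1).
$$
For $\Phi:\Z^2\to\bP$, with first component $\varphi$ and $\nabla\Phi$ close to $P_*$, define
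$$
(\cT\Phi)_x=\Phi_x+h^{\nabla_1\Phi_x}(\varphi_x)+h_1(\varphi_x)\,\md(\nabla\Phi_x),\qquad
\tilde\cG(\Phi)_x=L(\varphi_x)^\top\cG(\cT\Phi)_x.
$$
These maps are causal and satisfy \eqref{local} for $m\le3$.

Evaluate $\tilde\cG$ on the affine sequence $\Theta+P\cdot x$. When $\md(P)=0$, the result is a $C^3$-bounded function of $P_1$ whose $2$-jet vanishes at $K_*$, by Step~4 above. Its derivative in $P_2$ at $P_*$ is $L^\top(\cH[h_1]+I+\d_\nu\cE)=I$. Hence
\begin{equation}\label{N1}
\tilde\cG(\Theta+P\cdot x)=\md(P)+O\big(|\md(P)|\,|P-P_*|+|P-P_*|^3\big).
\end{equation}

Let $\tilde\cM\in\fA$ be the linearization of $\tilde\cG$ at $\theta e_0+P_*\cdot x$. It equals $L^\top\cH\,D\cT$, so that $\tilde\cM^*[I]=0$ and $\tilde\cM=H_0+o(1)$ in all norms. By \eqref{N1} it sends the affine sequence $a+b\cdot x$ to $b_2-Ab_1$, which does not depend on $\theta$. If $H$ is the average of $\tilde\cM$, then $\tilde\cM-H$ therefore has order $2$, and Lemma~\ref{l:fact} applies to it.

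We apply Lemma~\ref{l:const} to $H$ and set $\cN=\cC\tilde\cG$. Comparing first-order terms gives $c_0=I$ and $\Lambda_*'(0)=iA$. So $\cN$ still satisfies \eqref{N1}, and
\begin{equation}\label{N2}
D\cN(\theta e_0+P_*\cdot x)=H_*+\nabla B\nabla^2,\qquad B=o(1)\ \text{in all norms}.
\end{equation}

\step{Step 2: the perturbation equation.} Write $\Phi=P_*\cdot x+\psi$ and $\kappa=\nabla_1\psi$, with $\nabla\psi$ uniformly small. Put
$$
\cQ(\kappa)=\Omega(K_*+\kappa)-\Omega_*-A\kappa,\qquad f^\sharp_x=\sum_{y\in\Z\times\N}\langle y\rangle^{-10}|f_{x-y}|.
$$
Fix $x$, and consider the two affine sequences equal to $\Phi_x$ at $x$, with slopes $\nabla\Phi_x$ and $P_*$. At $x-y$, with $y\in\Z\times\N$, they differ from $\Phi$ by at most $C\langle y\rangle^{11}(\nabla^2\psi)^\sharp_x$ and $C\langle y\rangle^{10}(\nabla\psi)^\sharp_x$ respectively. Comparing $\Phi$ with the first one and using \eqref{N1}, we get
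\begin{equation}\label{defect}
|\md(\nabla\Phi)|\le C\big(|\cN(\Phi)|+(\nabla^2\psi)^\sharp+|\nabla\psi|^3\big).
\end{equation}

Next we expand $\cN$ about the first affine sequence, and replace its derivative by the derivative \eqref{N2} at the second. This gives at the point $x$
$$
\cN(\Phi)=\md+H_*\psi-(\nabla_2\psi-A\kappa)+\nabla B\nabla^2\psi+O\big((\nabla\psi)^\sharp(\nabla^2\psi)^\sharp+|\md||\nabla\psi|+|\nabla\psi|^3\big),
$$
where $\md=\md(\nabla\Phi)=\nabla_2\psi-A\kappa-\cQ(\kappa)$, and where the coefficients of $B$ are evaluated along the second affine sequence. Set
$$
\mb_x=\sum_yB_y(\varphi_x)\nabla^2\psi_{x-y}.
$$
Replacing $\nabla B\nabla^2\psi$ by $\nabla\mb$ costs $O(|\nabla\psi|(\nabla^2\psi)^\sharp)$. With \eqref{defect} we arrive at
\begin{equation}\label{pert}
\begin{gathered}
H_*\psi=\cQ(\kappa)-\nabla\mb+\cR,\\
|\mb|\le o(1)(\nabla^2\psi)^\sharp,\qquad
|\cR|\le C\big(|\cN(\Phi)|+(\nabla\psi)^\sharp(\nabla^2\psi)^\sharp+|\nabla\psi|^3\big).
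\end{gathered}
\end{equation}

The same comparisons apply to $U=\cU(\cT\Phi)+v[\cT\Phi,\ms]$. This sequence equals $u^{\nabla_1\Phi}(\Phi)$ when $\Phi$ is affine, $\md=0$ and $\ms=0$. Thus
\begin{equation}\label{recon}
|U-u^{\nabla_1\Phi}(\Phi)|\le C\big((\nabla^2\psi)^\sharp+|\md(\nabla\Phi)|+\ms^\sharp\big).
\end{equation}

\step{Step 3: kernel bounds.} For sequences on $\Z^2$ set, with $n_+=\max(n,0)$,
$$
[f]_a=\sup_n\big(\langle n_+\rangle^a\|f^n\|_{\ell^1}+\langle n_+\rangle^{a+\frac12}\|f^n\|_{\ell^\infty}\big).
$$
Then $[fg]_{a+b+1/2}\le C[f]_a[g]_b$, and $[f^\sharp]_a\le C[f]_a$ for $0\le a\le2$. If $f$ and $g$ vanish for $n<0$ and $a,b\ne1$, splitting the time sum at $n/2$ gives
\begin{equation}\label{conv}
[f*g]_{\min(a,\,b,\,a+b-1)}\le C[f]_a[g]_b.
\end{equation}

Let $G^n$ be the kernel of $\Lambda_*^n$ for $n\ge0$, and $G^n=0$ for $n<0$. We estimate it in the classical way \cite{Th}. Away from $\xi=0$, its symbol and two derivatives are exponentially small. Near $0$, we factor $e^{ia_ln\xi}$ out of the $l$th term of $(1-e^{-i\xi})^m\Lambda_*(\xi)^n$. By \eqref{branches}, the derivative of order $i\le2$ of what is left is $O(n^{(i-m)/2}e^{-cn\xi^2})$. This term therefore contributes to $\nabla_1^mG^n_j$ at most
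$$
Cn^{-\frac{1+m}2}\big(1+|j+a_ln|^2/n\big)^{-1}.
$$
Since $\Lambda_*-I$ is $\nabla_1$ times a rapidly decaying convolution, time differences are as good as space differences. Hence
\begin{equation}\label{kernel}
[\nabla^mG]_{m/2}\le C,\qquad m\le3.
\end{equation}

Let $D_*=\sum_lb_l\Pi_l(0)$, and let $\mathsf G(t)$ be the kernel of $\exp(t(A\d_x+D_*\d_x^2))$. In the estimate above, subtracting $(i\xi)^me^{n(ia_l\xi-b_l\xi^2)}\Pi_l(0)$ gains a factor $n^{-1/2}$. So, for $n\ge1$,
\begin{equation}\label{llt}
[G-\mathsf G]_{1/2}+[\nabla_1G-\d_x\mathsf G]_1\le C.
\end{equation}

\step{Step 4: global bounds.} For $n\le0$ set $\Phi^n=\Phi^0+n\Omega_*$. Let $\ms$ be supported at $n=0$, with
$$
\ms^0=U^0-\cU((\cT\Phi)^0)-v[\cT\Phi]^0.
$$
By \eqref{recon}, $\|\ms^0\|_{\ell^1}\le CE_0$. For $n\ge1$ we determine $\Phi^n$ successively from $\cG(\cT\Phi,\ms)^n=0$. Then $\cU(\cT\Phi)+v[\cT\Phi,\ms]$ is, for $n\ge0$, the orbit of $U^0$.

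Suppose that $\Phi$ is constructed up to time $n_1$, and restrict all brackets to $n\le n_1$. We have $|\cG(\cT\Phi)|\le C\ms^\sharp$ for $n\ge1$ and $|\cG(\cT\Phi)|\le C(\nabla\psi)^\sharp$ for $n\le0$. Hence $[\cN(\Phi)]_2\le CE_0$. With $\chi=\mathbf 1_{n\ge1}$, equation \eqref{pert} gives
\begin{equation}\label{duhamel}
\psi^n=\Lambda_*^{n_+}\psi^0+\big(G*\chi(\cQ(\kappa)+\cR)-\nabla G*\chi\mb\big)^n.
\end{equation}
Here a boundary term at $n=1$, of size $O(E_0)$ in $\ell^1$, has been added to $\cR$.

Let $\beta=(1-\eta)/2$, $\mathsf X_0=[\nabla\psi]_0$ and $\mathsf X=\mathsf X_0+[\nabla^2\psi]_\beta$. As long as $\mathsf X_0$ is small,
$$
[\cQ(\kappa)]_{1/2}\le C\mathsf X_0^2,\qquad[\cR]_{\beta+1/2}\le C(E_0+\mathsf X_0\mathsf X),\qquad[\mb]_\beta\le o(1)\mathsf X.
$$
We apply $\nabla$ and $\nabla^2$ to \eqref{duhamel}, and use \eqref{conv} with the indices $\frac12$, $\beta+\frac12$, $\frac32$ for $\nabla G$, $\nabla^2G$, $\nabla^3G$. The four terms are then bounded in brackets with the following indices:
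$$
\begin{array}{c|cccc}
&\psi^0&\cQ&\cR&\mb\\\hline
\nabla\psi&0&0&\beta&\frac12-\eta\\[2pt]
\nabla^2\psi&\frac12&\beta&2\beta&\beta
\end{array}
$$
Thus $\mathsf X\le CE_0+(o(1)+C\mathsf X_0)\mathsf X$. It follows that $\mathsf X\le2CE_0$ whenever $\mathsf X_0$ is below a fixed threshold.

To continue the construction, extend $\Phi$ provisionally by $\Phi^{n_1+1}=\Phi^{n_1}+\Omega_*$. The residual of the equation at time $n_1+1$ is then pointwise $O((\nabla\psi)^\sharp+\ms^\sharp)$. As a function of $\Phi^{n_1+1}$, this residual is the identity plus a map with Lipschitz constant $o(1)$ in every $\ell^q$. So the equation has a solution, for which the new value of $\mathsf X_0$ is $O(E_0)$. This is below the threshold, and by induction $\mathsf X\le2CE_0$ for all times.

Now \eqref{st1} and \eqref{st3} follow from \eqref{defect} and \eqref{recon}. Moreover $\psi^n-\psi^0$ belongs to $\ell^1$ and its total variation is at most $CE_0$. This gives \eqref{st2}.

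\step{Step 5: comparison with \eqref{visc}.} Define the brackets on $\R\times\R_+$ in the same way, and let
$$
\cI f(t)=\int_0^t\d_x\mathsf G(t-s)*f(s)\,ds.
$$
As in \eqref{conv}, $[\cI f]_{b-1/2}\le C_b[f]_b$ for $1/2\le b<1$. View $\kappa$ as the step function $\d_x\Phi-K_*$. By contraction, the equation $\kappa_W=\mathsf G*\kappa(0)+\cI\cQ(\kappa_W)$ has a solution with $[\kappa_W]_0\le CE_0$. It yields the solution of \eqref{visc}, with $\d_x\Phi_W=K_*+\kappa_W$.

By the first row of the table, $\kappa=G*\kappa^0+\nabla_1G*\chi\cQ(\kappa)$ up to an error $O(E_0)$ in $[\cdot]_{1/2-\eta}$. We replace $G$ by $\mathsf G$ using \eqref{llt}, and sums by integrals. The second operation puts one more derivative on the Gaussian kernels, so its cost is as in \eqref{llt}. The bounded time intervals at both ends of the integral contribute $O(E_0^2)$ in $[\cdot]_{1/2}$. Hence
$$
\big[\kappa-\mathsf G*\kappa(0)-\cI\cQ(\kappa)\big]_{1/2-\eta}\le CE_0.
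$$
On any bounded time interval we deduce that
$$
[\kappa-\kappa_W]_{1/2-\eta}\le CE_0+C[\cQ(\kappa)-\cQ(\kappa_W)]_{1-\eta}\le CE_0+CE_0[\kappa-\kappa_W]_{1/2-\eta}.
$$
This proves the gradient bound in \eqref{st4}. Finally $(\Phi-\Phi_W)(x,t)$ tends to $0$ as $x\to-\infty$, since neither evolution changes the limit of $\psi$ there. The uniform bound thus follows from the case $q=1$.
\end{proof}

\section{Nonlinear validation for the scheme}\label{s:scheme}

\subsection{Main theorems}

We assume (A), (H) and (S), and we fix $p\ge3$ and $\eta\in(0,1/2)$.

\begin{theorem}\label{t:main1}
There is a function $\gamma(\dx)$, tending to $0$ with $\dx$, with the following property. For every mesh with $\dx$ small there are a closed set $\cK_\Delta\subset\cK$ and $C^p$ maps $(\theta,K)\mapsto u_\Delta^K(\theta)$ and $K\mapsto\Omega_\Delta(K)$, defined for $K$ near $\cK$, such that:
\begin{enumerate}
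\item[(i)] $(u_\Delta,\Omega_\Delta)\to(u_0,\Omega_0)$ in $C^p$ as $\dx\to0$, uniformly in $\dt$.
\item[(ii)] For $K\in\cK_\Delta$ the profile $u_\Delta^K$ is smooth, and $u_\Delta^K(\theta+kx_i+\omega_\Delta(K)t_m)$ solves \eqref{scheme} for every $\theta$. Moreover $\int r_\Delta^K=M$, and $\Omega_\Delta(K)$ is given by \eqref{whitham}.
\item[(iii)] $\cK_\Delta$ contains every $(k,M)\in\cK$ such that $\mathrm{dist}(mk,\Z)\ge\gamma(\dx)m^{-3}$ for all $m\ge1$.
\item[(iv)] Assume that $\omega_0$ does not vanish on $\cK$, and fix $M\in\cK'$. Then $[k_-,k_+]\times\{M\}\subset\cK_\Delta$ for all $\dt\in(0,\dt_{\max}]$ outside a set of measure at most $C\gamma(\dx)\dt_{\max}$. If $d_1=0$, then $\cK_\Delta=\cK$ for these time steps.
\end{enumerate}
\end{theorem}

In particular the Whitham system of the scheme is strictly hyperbolic, and its characteristic speeds converge to the continuous ones. The next theorem shows that this system governs the nonlinear dynamics. For a grid function $v$, let $\|v\|_{(q)}$ be the $\ell^q(\Z)$ norm of $j\mapsto\max_{j\le x_i<j+1}|v_i|$. It dominates the discrete $L^q$ norm.

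\begin{theorem}\label{t:main2}
There are $\epsilon_0$ and $C$, independent of the mesh, such that the following holds for $\dx$ small and $K\in\cK_\Delta$. Let $\phi_0:\R\to\R$ and the datum $u^0$ satisfy
$$
E_0:=\|\phi_0'-k\|_{L^1}+\|u^0-u_\Delta^K(\phi_0)\|_{(1)}\le\epsilon_0.
$$
Then there is a phase $\phi$ such that the solution of \eqref{scheme} satisfies, for all $t=t_m\ge0$ and $1\le q\le\infty$,
\begin{gather*}
\|u^m-u_\Delta^K(\phi(\cdot,t))\|_{(q)}+\|\d_x\phi(\cdot,t)-k\|_{L^q}\le CE_0(1+t)^{-\frac12(1-\frac1q)},\\
\|\phi(\cdot,t)-\phi_0-\omega_\Delta(K)t\|_{L^\infty}\le CE_0.
\end{gather*}
Moreover there is a matrix $D_\Delta(K)$, commuting with $\Omega_\Delta'(K)$ and with positive eigenvalues, such that the solution $\Phi_W=(\phi_W,Y_W)$ of
$$
\d_t\Phi_W=\Omega_\Delta(\d_x\Phi_W)+D_\Delta(K)\,\d_x^2\Phi_W
$$
whose datum interpolates \eqref{datum} satisfies
\begin{align*}
\|u^m-u_\Delta^K(\phi_W(\cdot,t))\|_{(\infty)}&\le CE_0(1+t)^{-\frac12+\eta},\\
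\|\d_x(\phi-\phi_W)(\cdot,t)\|_{L^q}&\le CE_0(1+t)^{-\frac12(1-\frac1q)-\frac12+\eta}.
\end{align*}
\end{theorem}

To prove both theorems we write the equation and the scheme as nearby coupled map lattices. All solutions considered stay near the range of the profiles, so we may assume that $f$ and $g$ have compact support.

\subsection{The continuous flow}

Introduce a potential $Y$ with $\d_xY=r$, evolving by $\d_tY=\bD_r\d_x^2Y-f_r(u)$. We encode $(Y,w)$ by the sequence
$$
U_j=\big(Y(j);\ \tilde Y_j,\ w(j+\cdot)\big)\in X:=\R^{d_1}\times W_0^{1,\infty}(0,1)^{d_1}\times L^\infty(0,1)^{d_2},
$$
where $\tilde Y_j$ is $Y(j+\cdot)$ minus its affine interpolant on $[0,1]$. This identifies $\ell^\infty(\Z;X)$ with $W^{1,\infty}\times L^\infty$. Let $\cF_0$ be the time-$T$ map of \eqref{pde}, with $R_0$ large. In these variables the waves read $\mv^K(\Theta+xK+t\Omega_0(K))$, where
$$
\mv^K(\theta,Y)=\Big(Y+\frac1k\int_0^\theta(r_0^K-M),\ w_0^K(\theta)\Big).
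$$
They give waves of $\cF_0$ with $\uO=T\Omega_0$.

\begin{lemma}\label{l:D}
If $T_0$ is large, this family is diffusive for $T\in[T_0,2T_0]$.
\end{lemma}

\begin{proof}
Let $\tilde\cL_\xi$ be the analogue of $\cL_\xi$ in the variables $(Y,w)$. It has order two, with a triangular principal part whose diagonal is positive. So it is sectorial with compact resolvent. For $0<|\xi|\le\pi k$, the bijection $\mathrm{diag}(k\d_\theta+i\xi,I)$ of $C^\infty(\TT)$ conjugates it to $\cL_\xi$. The two operators thus have the same eigenvalues and algebraic multiplicities, and by continuity this remains true at $\xi=0$. The kernel of $\tilde\cL_0$ contains the $1+d_1$ independent columns of $\d_\Theta\mv^K$. By (S), the eigenvalue $0$ is therefore semisimple.

For small $\xi$, let $\Pi_\xi$ be the spectral projector on the eigenvalues near $0$. Put $\me(\xi)=\Pi_\xi\d_\Theta\mv^K$ and write $\tilde\cL_\xi\me=\me\,\mathsf L(\xi)$, with $\mathsf L(\xi)=i\xi A+O(\xi^2)$. Differentiate the solution $e^{i\xi x}\me(\xi)e^{t\mathsf L(\xi)}$ of the linearized equation at $\xi=0$, and compare it with the $K$-derivative of the wave. This gives
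$$
\tilde\cL_0\big(\d_K\mv^K+i\d_\xi\me(0)\big)=\me(0)(\Omega_0'-A).
$$
By semisimplicity both sides vanish. So $A=\Omega_0'$. After multiplying $\me$ on the right by $I+i\xi c$, for a suitable real matrix $c$, we also have $\d_\xi\me(0)=i\d_K\mv^K$. This is the normalization used in \cite{NR,JNRZ,KR}. Let $\tilde\me(\xi)$ be the dual basis in the range of $\Pi_\xi^*$.

Take even cutoffs $\chi_0,\chi_1,\chi_2$ with values in $[0,1]$ and small supports. We require $\chi_0=1$ near $0$, and $\chi_{i+1}=1$ on the support of $\chi_i$. With $\hat\psi(\xi)=\sum_j\psi_je^{-ij\xi}$, define $\Lambda(\xi)=\chi_2e^{T\mathsf L(\xi)}$ and
\begin{align*}
(Q(\theta)\psi)(x)&=\frac1{2\pi}\int_{-\pi}^{\pi}\chi_1e^{i\xi x}\me(\xi,\theta+kx)\hat\psi(\xi)\,d\xi,\\
\widehat{R(\theta)V}(\xi)&=\chi_0e^{T\mathsf L(\xi)}\int_\R e^{-i\xi x}\tilde\me(\xi,\theta+kx)^*V(x)\,dx.
\end{align*}
The kernels of these operators are real, smooth and rapidly decaying. Property (D1) holds by construction, and (D3) follows from (H) and (S).

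By orthogonality of Bloch modes, $\Lambda-RQ$ has symbol $(\chi_2-\chi_0)e^{T\mathsf L}$, and $S(\theta)-Q(\theta+\uo)R(\theta)$ has Bloch symbol $e^{T\tilde\cL_\xi}(I-\chi_0\Pi_\xi)$. By (S) and analyticity of the semigroup, these symbols and their first two $\xi$-derivatives are $O(e^{-cT})$, the second one as an operator from $L^2$ to $H^2$. We integrate by parts twice in $\xi$, in the frame of the wave. The matrix elements between cells at distance $l$ are then $O(e^{-cT}\langle l\rangle^{-2})$. Since $H^2\subset W^{1,\infty}$ on a cell, (D2) holds for large $T$.
\end{proof}

\subsection{The discrete flow}

We identify a grid function with the function equal to $u_i$ on $[x_i,x_{i+1})$, so that $Y$ is piecewise affine. Let $\mathsf S=I+\dt\,\bD\,\d_+\d_-$, where $\d_\pm$ are the one-sided difference quotients. The scheme lifts to potentials through
\begin{equation}\label{Y}
Y_i^{m+1}=(\mathsf SY^m)_i-\tfrac{\dt}2\big(f_r(u_i^m)+f_r(u_{i-1}^m)\big).
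\end{equation}
Let $N$ be the power of $2$ such that $T=N\dt\in[T_0,2T_0)$. The map $\cF$ interpolates $Y$ at the nodes, averages $w$ over each mesh interval, and then performs $N$ steps. We regard it as a function of $T$, for fixed $\dx$ and $N$. As $T$ varies, the time step stays below $2\dt_{\max}$.

\begin{lemma}\label{l:scheme}
The maps $\cF_0$ and $\cF$, and the maps obtained with fewer than $N$ steps, are local with constants independent of the mesh. Moreover $\delta\to0$ as $\dx\to0$, uniformly in $\dt$.
\end{lemma}

\begin{proof}
Each component of $\mathsf S$ has symbol $1-4\nu\sin^2(\xi/2)$ with $0<\nu\le1/4$. We integrate by parts as in the proof of \eqref{kernel}, as many times as needed. For $m\le N$, it follows that $\mathsf S^m$ composed with $b$ difference quotients has norm at most
$$
C_{a,b}(m\dt+\dx^2)^{-b/2}
$$
for the norm $\sup_x\langle x\rangle^{-a}|\cdot|$. Its $T$-derivatives obey the same bounds, since $T\d_T\mathsf S^m=m\dt\,\bD\,\d_+\d_-\mathsf S^{m-1}$. Now
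$$
u^m=\mathsf S^mu^0+\dt\sum_{l<m}\mathsf S^{m-1-l}\big(g(u^l)-\tfrac12(\d_++\d_-)f(u^l)\big),
$$
and \eqref{Y} gives a similar formula for $Y^m$. We differentiate these formulas with respect to the data and to $T$. Gronwall's lemma, with the integrable singularity $t^{-1/2}$, yields \eqref{local} by induction on the order. The proof for $\cF_0$ is the same, with the heat kernel.

Suppose that $\delta$ does not tend to $0$ along a sequence of meshes. By the invariances, there are data with $Y(0)=0$ for which $|\cF(U)_0-\cF_0(U)_0|\ge c>0$. After extraction, $T$ converges and the data $u^0$ converge weakly-$*$. Their mesh averages have the same limit. By the Duhamel formulas and the bounds above with $b\le2$, the exact solutions and the nodal values of the numerical ones are bounded, and equicontinuous for $t>0$. After a further extraction, both converge locally uniformly in $t>0$ to bounded weak solutions of the same Cauchy problem, together with their potentials. Such a solution is unique, which is a contradiction.
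\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:main1}]
Fix $\gamma$ first. By Lemmas~\ref{l:D} and~\ref{l:scheme}, Theorem~\ref{t:KAM} applies when $\dx$ is small. Put
$$
\Omega_\Delta=\Omega/T,\qquad\cK_\Delta=\{K\in\cK:\ (k,\omega(K))\in\cD_\gamma\}.
$$
Let $u_\Delta^K(\theta)$ be the mean of $(\d_xY,w)$ over $[0,\dx)$ in the configuration $U(\theta e_0)$ built from $u^K$. Then (i) and (iii) hold.

For (ii), we must show that the wave of $\cF$ travels at each step of the fine grid. Let $(\Sigma,N',\Theta')$ be either (one time step, $N$, $\Omega$) or (the shift by $\dx$, $1/\dx$, $K$). In both cases $\Sigma^{N'}U(\Theta)=U(\Theta+\Theta')$. The configuration $U(\Theta)$ is $o(1)$-close to a smooth exact wave, on which the scheme is consistent, and the maps $\Sigma^i$ are uniformly Lipschitz. Hence
\begin{equation}\label{sigma}
\Sigma^iU(\Theta)=U(\Theta+i\Theta'/N')+o(1)\quad\text{in }\ell^\infty,\qquad0\le i\le N'.
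\end{equation}

The map $\Sigma$ commutes with $\cF$, with integer shifts and with the addition of constants to $Y$. So $\Sigma U$ is a wave of $\cF$ with the same parameters. It is bounded in every $C^s$, hence $o(1)$-close to $U$ in $C^{s_0}$. By Theorem~\ref{t:KAM}(ii),
$$
\Sigma U(\Theta)=U(\Theta+\Theta'/N'+\Xi)\quad\text{for some }\Xi=o(1).
$$
The map $\Theta\mapsto U(\Theta)$ is $C^1$-close to an immersion. So, for a fixed $c>0$, we have $\|U(\Theta+\Xi')-U(\Theta)\|_{\ell^\infty}\ge c|\Xi'|$ whenever $|\Xi'|\le c$. By \eqref{sigma} and induction on $i$, it follows that $i\Xi=o(1)$ uniformly for $i\le N'$. For $i=N'$ there is no error in \eqref{sigma}, and therefore $\Xi=0$.

This proves that $u_\Delta^K(\theta+kx_i+\omega_\Delta t_m)$ solves \eqref{scheme}. Averaging $r=\d_+Y$ and \eqref{Y} over $\theta$ gives the two remaining identities in (ii).

For (iv), note that $\omega$ is $C^1$-close to $T\omega_0$ as a function of $(K,T)$, so $|\d_T\omega|\ge c>0$. If $(k,M)\notin\cK_\Delta$, there are integers $m\ge1$, $a$, $b$ with
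$$
|k-a/m|+|\omega(k,M,T)-b/m|\le2\gamma m^{-4}.
$$
For each $m$, at most $Cm^2$ pairs $(a,b)$ can occur. For given $(m,a,b)$, two values of $T$ for which this holds with some $k$ differ by at most $C\gamma m^{-4}$. The excluded values of $T$ thus have measure at most $C\gamma\sum_mm^{-2}$. Summing over the dyadic values of $N$, the excluded time steps have measure at most $C\gamma\dt_{\max}$.

For each $\gamma$, all of the above holds once $\dx$ is small enough, with an error at most $\gamma$ in (i). The same is true of the smallness condition in Theorem~\ref{t:stab}. It remains to let $\gamma=\gamma(\dx)$ tend to $0$ slowly enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main2}]
Let $Y^0$ be a potential for $u^0$, and let $U^0$ be the corresponding configuration. Denote by $\mathsf y(\theta)$ the $\R^{d_1}$ component of $u^K(\theta)\in X$. Set
\begin{equation}\label{datum}
\Phi_j^0=\big(\phi_0(j),\ Y^0(j)-\mathsf y(\phi_0(j))\big),\qquad j\in\Z.
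\end{equation}
The exact wave $U(\Phi_j^0-jK)$ has the same potential as $U^0$ at $x=j$. On $[j-1,j+1)$ its values differ from those of $u^0$ by at most some $\epsilon_j$, with $\sum_j\epsilon_j\le CE_0$. Comparing the cells $j$ and $j-1$ gives $|U_j^0-u^K(\Phi_j^0)|\le C\epsilon_j$, and the same bound for the potential part of $\nabla_1\Phi_j^0-K$. The phase part is controlled by $\|\phi_0'-k\|_{L^1}$. So Theorem~\ref{t:stab} applies.

We rescale time by $T$, set $D_\Delta=D_*/T$, and let $\phi$ be the first component of $\Phi$. The estimates on phases are then \eqref{st1}, \eqref{st2} and \eqref{st4}.

For $t_m\in[nT,(n+1)T)$, compare the solution on $[j,j+1)$ with the exact wave that equals $U(\Phi_j^n-jK)$ at time $nT$. By Lemma~\ref{l:scheme}, the difference is bounded by the convolution in $j$ of a summable kernel with $|U^n-u^K(\Phi^n)|+|\nabla_1\Phi^n-K|$. On this interval the exact wave differs from $u_\Delta^K(\phi)$ by $O(|\nabla_1\Phi_{j+1}^n-K|)$. Hence \eqref{st1} bounds $u^m-u_\Delta^K(\phi)$. Together with \eqref{st4}, this also bounds $u^m-u_\Delta^K(\phi_W)$.
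\end{proof}

\section{Conclusions and remarks}\label{s:end}

Outside resonances, a fine discretization in space and time preserves the large-time modulation theory of a stable periodic wave. The discrete waves exist, they are stable, and their perturbations are described by the averaged system of the scheme. The form of \eqref{scheme} was used only through conservativity, consistency and Lemma~\ref{l:scheme}. Other one-step schemes are covered as soon as these properties are checked.

Our results say nothing about resonant parameters, where one expects mode locking or pinning. It would be interesting to know whether a dispersion relation is still defined there. We have also made no attempt to quantify $\gamma(\dx)$, which should be smaller than any power of $\dx$.

Finally, the proofs use dissipation in an essential way, through Lemma~\ref{l:const}, and they concern the whole line. The Hamiltonian systems of \cite{KR} and the boundary conditions mentioned there are not covered.

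\end{document}
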